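\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{Knight-Shift Bound on the C-Axis Resistivity of High-$T_c$ Cuprates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spin susceptibility of a correlated plane sets an upper limit on the $c$-axis conductivity. The result holds to second order in the interlayer hopping, at every temperature and for planar interactions of any strength. It turns the phenomenological formula of Zha, Cooper and Pines into a lower bound on $\rho_c$, with one correlation factor. This factor is exact for a mean-field Landau liquid, is at most $1+1.6|U|/T$ for the Hubbard model at any filling, and grows at most as $1/T$ for the $t$--$J$ model. A Knight shift with activation energy $\Delta$ therefore forces a $c$-axis optical gap of at least $2\Delta$. We give the consequences for impurity-doped materials.
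\end{abstract}
\maketitle

Any account of interlayer conduction in the underdoped cuprates has to face two long-standing observations. First, $\rho_c$ turns upward on cooling while the planes remain metallic~\cite{uchida}. Second, the low-frequency $c$-axis optical conductivity is depleted over the same range of temperature, and follows the planar Knight shift~\cite{homes}. Zha, Cooper and Pines (ZCP)~\cite{zcp} built on these facts to propose
\beq
\rho_c=\frac{\hbar^2}{N(0)e^2d^2}\Big(\frac{1}{t_1^2\tau_{ab}}+\frac{1}{t_\perp^2\tau_c}\Big),
\label{zcp}
\eeq
where $d$ is the layer spacing and the two terms describe scattering in the planes and in the barrier between them. They postulated the series form, and replaced $N(0)$ by the measured spin susceptibility without interaction corrections.

The ingredients of Eq.~(\ref{zcp}) have been studied in models of planar dephasing~\cite{dephasing}, of barrier scattering~\cite{barrier} and of the pseudogap spectrum~\cite{spectra}. Cluster dynamical mean-field theory reproduces the optical depletion~\cite{dmft}, and places the upturn at the pseudogap temperature of the susceptibility~\cite{sordi}. A familiar explanation is that an electron must break a singlet in order to leave its plane~\cite{lnw}. None of this work shows that a small Knight shift \emph{requires} a small conductivity. Tunneling probes the one-particle spectrum, the Knight shift is a two-particle response, and the vertex corrections connecting them are not under control in a doped Mott insulator.

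In this paper we prove an inequality which supplies the connection, with no assumption about quasiparticles, vertex corrections or the origin of the pseudogap. The closest exact result we know is due to Lee~\cite{lee}, who used an uncertainty relation in the purified state to bound the variance of a conserved charge from below. His bound contains the variance of a second operator, which he controls by assuming that a four-point function converges rapidly with distance. We use the same uncertainty relation, and show that in thermal equilibrium the assumption can be replaced by an exact sum rule. The analytic tool is the thermal strip of Maldacena, Shenker and Stanford~\cite{mss}; static bounds on its edges were recently used by Ma, Li and Deng to limit scrambling~\cite{ma}. Grover's bounds on charge and spin fluctuations in the strongly coupled Hubbard model~\cite{grover} run in the direction opposite to ours.

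Before examining the two scattering mechanisms, we specify the model. We set $\hbar=k_B=1$ and $\beta=1/T$. Each plane is a periodic lattice of $V$ sites of area $a^2$, with finitely many states per site. Its Hamiltonian $H$ includes the chemical potential, is invariant under translations and spin reversal, and conserves the electron number and $M=2S^z$. The Knight shift measures
\beq
\chi=\beta\langle M^2\rangle/V,
\eeq
in units of $\mu_B^2$. As in Ref.~\cite{zcp}, we take interlayer transport to be incoherent: $\sigma_c$ means the Kubo conductivity to second order in the hopping, which is the only coupling between planes. Our estimates are uniform in $V$, and in transport coefficients $V\to\infty$ is taken before integrating over time.

With $\Omega=e^{-\beta H/2}/\sqrt Z$, we use the inner product
\beq
(A,B)=\Tr[\Omega A^\dagger\Omega B],\qquad \|A\|_T^2=(A,A).
\eeq
It is invariant under time evolution and has $\|A^\dagger\|_T=\|A\|_T$. The Schwarz inequality gives
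\beq
|\langle A\rangle|^2\le\|A\|_T^2\le\tfrac12\langle\{A,A^\dagger\}\rangle\le\|A\|^2,
\label{norms}
\eeq
where $\|A\|$ is the operator norm. For the electron mode $i=(k,\sigma)$, with spectral function $A_i$, the Lehmann representation yields
\beq
g_i(t)\equiv(c_i,c_i(t))=\int d\omega\,\frac{A_i(\omega)e^{-i\omega t}}{2\cosh(\beta\omega/2)} .
\eeq
Thus $G_i=g_i(0)$ is the Green function at imaginary time $\beta/2$, a standard measure of low-energy spectral weight~\cite{trivedi}. The density of states which enters tunneling will turn out to be
\beq
\cN=\frac{\beta}{V}\sum_iG_i^2 .
\eeq
For a free band $G_i^2=f_i(1-f_i)$, with $f$ the Fermi function, so that $\cN=\chi$.

The barrier enters through the hopping term $W+W^\dagger$, where $W=\sum_{ij}B_{ij}c^\dagger_{2i}c_{1j}$ connects planes 1 and 2. The $B_{ij}$ are arbitrary bosonic operators of a barrier in thermal equilibrium. They may describe a momentum-dependent form factor, impurities, phonons or spin flips. We put $P_{ij}(t)=(B_{ij},B_{ij}(t))$ and define
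\beq
t_\perp^2\,b(t)=\max_i\tfrac12\sum_j\big(|P_{ij}(t)|+|P_{ji}(t)|\big),\qquad b(0)=1,\qquad
\tau_b=\int_0^\infty b\,dt .
\eeq
Both $t_\perp$ and $\tau_b$ are properties of the barrier alone. For vertical hopping with amplitudes $B_r$, for example, $t_\perp^2=V^{-1}\sum_r\|B_r\|_T^2\le\max_r\|B_r\|^2$ at all temperatures.

Scattering in the planes, for its part, enters through
\beq
p(t)=\sum_i|g_i(t)|^2\Big/\sum_iG_i^2,\qquad \tau_p=\int_0^\infty p\,dt .
\eeq
Here $\tau_p$ is a one-particle coherence time, which need not equal the transport time $\tau_{ab}$. The functions $b$ and $p$ are even and lie between 0 and 1. Either time may be infinite.

To combine the two, we write the Kubo formula for the current $I=ie(W-W^\dagger)$ as
\beq
\sigma_c(\omega)=\frac{d}{Va^2}\,\frac{\sinh(\beta\omega/2)}{\omega}\int_{-\infty}^{\infty}dt\,e^{i\omega t}\,(I,I(t)).
\label{kubo}
\eeq
At second order the correlator is evaluated for decoupled layers. Charge, spin and momentum conservation in each plane then give
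\beq
(I,I(t))=2e^2\re\sum_{ij}P_{ij}(t)\,g_i^*(t)\,g_j(t).
\eeq
Since $2|g_ig_j|\le|g_i|^2+|g_j|^2$, its magnitude is at most $2e^2t_\perp^2b(t)p(t)\sum_iG_i^2$.

The central result of this paper, proved below, is
\beq
\cN\le\cF\,\chi ,
\label{main}
\eeq
with a correlation factor $\cF$ that obeys the bounds listed in Table~\ref{tab}. Setting $\omega=0$ in Eq.~(\ref{kubo}), we obtain
\beq
\sigma_c\le\frac{2e^2d}{a^2}\,t_\perp^2\,\cF\chi\int_0^\infty b(t)p(t)\,dt .
\label{dc}
\eeq
The integral is at most $\min(\tau_p,\tau_b)\le2/(\tau_p^{-1}+\tau_b^{-1})$, so that
\beq
\rho_c\ge\frac{a^2}{4e^2d\,t_\perp^2\,\cF\chi}\Big(\frac1{\tau_p}+\frac1{\tau_b}\Big).
\label{model}
\eeq
This has the form of Eq.~(\ref{zcp}), with $N(0)=\chi/a^2d$. If $b$ and $p$ are exponentials, the rates add exactly and the 4 may be replaced by 2. Inverting the Fourier transform in Eq.~(\ref{kubo}) at $t=0$ gives a companion bound which contains no relaxation time,
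\beq
\int_0^\infty d\omega\,\sigma_c(\omega)\,\frac{\beta\omega/2}{\sinh(\beta\omega/2)}
\le\frac{\pi e^2d}{a^2}\,t_\perp^2\,\cF\chi .
\label{optical}
\eeq

We now derive Eq.~(\ref{main}) from a statement valid for any finite-dimensional Hamiltonian. Let $Q$ be Hermitian and commute with $H$, and let $\phi_i$ be finitely many operators with $[Q,\phi_i]=-\phi_i$. Writing $\phi_j'=[H,\phi_j]$, define
\begin{align}
S&=\sum_i\|\phi_i\|_T^2,\qquad
\Lambda(t)=\sum_{ij}\big\|\{\phi_i^\dagger,\phi_j(t)\}\big\|_T^2,\\
D&=\re\sum_{ij}\Big[\big(\phi_i^\dagger\phi_j,\{\phi_i^\dagger,\phi_j'\}\big)
-\big(\phi_i^\dagger\phi_j',\{\phi_i^\dagger,\phi_j\}\big)\Big].
\label{D}
\end{align}
Then
\beq
S^2\le K\Var Q,\qquad
K=\Lambda(0)+\beta D+\frac{\pi}{2\beta}\int_{-\infty}^{\infty}dt\,
\frac{\Lambda(0)-\Lambda(t)}{\sinh^2(\pi t/\beta)} .
\label{general}
\eeq
Taking adjoints and exchanging $i$ and $j$ shows that $\Lambda$ is even, so the integral converges. Every term of $K$ contains an anticommutator, which is why no decay of correlations will be needed.

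The proof has three steps. First, introduce the Hermitian matrices
\beq
X=\sum_i\phi_i\Omega\phi_i^\dagger,\qquad Y=\sum_i\phi_i^\dagger\Omega\phi_i .
\eeq
Cyclicity of the trace gives $\Tr\Omega X=\Tr\Omega Y=S$ and
\beq
\Tr[\Omega Q(Y-X)]=\sum_i\Tr[\Omega\phi_i^\dagger\Omega(\phi_iQ-Q\phi_i)]=S .
\eeq
Because $\Omega$ and $Q$ commute with $H$, these traces do not change if $X$ or $Y$ is evolved in time. We may also replace $Q$ by $Q-\langle Q\rangle$. The Schwarz inequality for the norm $\|A\|_2^2=\Tr A^\dagger A$ then gives, for every $t$,
\beq
S^2\le\|X(t)-Y\|_2^2\,\Var Q,\qquad S^2\le\|X-Y(t)\|_2^2\,\Var Q .
\label{uncertainty}
\eeq
If $\Var Q=0$, then $S=0$ and there is nothing more to prove.

Second, consider the entire function
\beq
F(z)=\sum_{ij}\Tr\big[\Omega\,e^{zH}\phi_j^\dagger e^{-zH}\phi_i\,
\Omega\,e^{zH}\phi_je^{-zH}\phi_i^\dagger\big].
\label{F}
\eeq
On the two edges of the strip $0\le\re z\le\beta/2$ it reduces to
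\beq
F(it)=\sum_{ij}\big(\phi_i^\dagger\phi_j(t),\,\phi_j(t)\phi_i^\dagger\big),\qquad
F(\tfrac\beta2+it)=\sum_{ij}\big(\phi_j^\dagger(t)\phi_i^\dagger,\,\phi_i^\dagger\phi_j^\dagger(t)\big).
\label{edges}
\eeq
We apply $2\re(A,B)=\|A+B\|_T^2-\|A\|_T^2-\|B\|_T^2$ to each term. Summed over $i$ and $j$, the squared norms of the four products in Eq.~(\ref{edges}) are, in order, $\Tr XX(t)$, $\Tr YY(t)$, $\Tr YX(t)$ and $\Tr XY(t)$. The harmonic function $u=2\re F+\Tr X^2+\Tr Y^2$ is therefore a sum of squares on both edges:
\begin{align}
u(it)&=\Lambda(t)+\tfrac12\|X-X(t)\|_2^2+\tfrac12\|Y-Y(t)\|_2^2,\\
u(\tfrac\beta2+it)&=\sum_{ij}\big\|\{\phi_i^\dagger,\phi_j^\dagger(t)\}\big\|_T^2
+\tfrac12\|X(t)-Y\|_2^2+\tfrac12\|X-Y(t)\|_2^2 .
\end{align}
With Eq.~(\ref{uncertainty}), it follows that
\beq
u(0)=\Lambda(0),\qquad u(it)\ge\Lambda(t),\qquad u(\tfrac\beta2+it)\ge S^2/\Var Q .
\label{lower}
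\eeq
Differentiating Eq.~(\ref{F}) gives
\beq
F'(0)=\sum_{ij}\big[(\phi_i^\dagger\phi_j,\phi_j'\phi_i^\dagger)
-(\phi_i^\dagger\phi_j',\phi_j\phi_i^\dagger)\big].
\eeq
Each term differs from the corresponding term of Eq.~(\ref{D}) by $(\phi_i^\dagger\phi_j,\phi_i^\dagger\phi_j')$ minus its complex conjugate. Hence $\re F'(0)=D$, and the slope of $u$ along the real axis at the origin is $2D$.

Third, this slope is tied to the edge values by the sum rule
\beq
\beta D=\frac{\pi}{2\beta}\,\mathrm{P}\!\!\int_{-\infty}^{\infty}dt
\left[\frac{u(it)-u(0)}{\sinh^2(\pi t/\beta)}
+\frac{u(\frac\beta2+it)-u(0)}{\cosh^2(\pi t/\beta)}\right].
\label{sumrule}
\eeq
In the eigenbasis of $H$, $F$ is a finite linear combination of exponentials $e^{-\lambda z}$ with real $\lambda$, so it is enough to check one of these. With $y=\beta\lambda/2$, the required Fourier integrals are
\beq
\frac{\pi}{2\beta}\int dt\,\frac{1-\cos\lambda t}{\sinh^2(\pi t/\beta)}=y\coth y-1,\qquad
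\frac{\pi}{2\beta}\int dt\,\frac{\cos\lambda t}{\cosh^2(\pi t/\beta)}=\frac{y}{\sinh y}.
\label{fourier}
\eeq
For $e^{-\lambda z}$ the right side of Eq.~(\ref{sumrule}) is thus $-y\coth y+ye^{-y}/\sinh y=-y$. This is $\beta/2$ times the slope, as claimed. Both kernels in Eq.~(\ref{sumrule}) are positive, and the second has unit weight. Inserting Eq.~(\ref{lower}) proves Eq.~(\ref{general}).

To reach Eq.~(\ref{main}) we take $Q=M$. The operators $\psi_{r\up}=c_{r\up}$ and $\psi_{r\dn}=c_{r\dn}^\dagger$ each lower $M$ by one. From here on $x,y$ label site and spin, while $i,j$ label the Fourier modes, $\psi_x=\sum_iO_{xi}\psi_i$ with $O$ unitary. The symbols $A_i$ and $G_i$ now refer to $\psi_i$, which only permutes the values $G_i$. The choice $\phi_i=\sqrt{G_i}\,\psi_i$ gives $S=\sum_iG_i^2$, and Eq.~(\ref{general}) becomes Eq.~(\ref{main}) with
\beq
\cF=K/S .
\eeq
It remains to bound $\cF$ independently of $V$. For this we use the operators $\xi_x=\sum_iO_{xi}G_i\psi_i=\sum_yw_{xy}\psi_y$, which by unitarity and spin symmetry satisfy
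\beq
\sum_iG_i\,\psi_i\otimes\psi_i^\dagger=\sum_x\xi_x\otimes\psi_x^\dagger
=\sum_x\psi_x\otimes\xi_x^\dagger,\qquad
\sum_y|w_{xy}|^2=\frac{S}{2V}.
\label{shift}
\eeq

Suppose that the electrons obey canonical anticommutation relations. Then $\Lambda(0)=S$, and Eq.~(\ref{norms}) gives $\Lambda(t)\ge\sum_iG_i^2|\int d\omega\,A_ie^{-i\omega t}|^2$. By Eq.~(\ref{fourier}) and $y\coth y-1\le|y|$, the integral term in $K$ is at most $\beta\Gamma S$, where
\beq
\Gamma=\frac1{2S}\sum_iG_i^2\iint d\omega\,d\omega'\,A_i(\omega)A_i(\omega')\,|\omega-\omega'| .
\eeq
If every $A_i$ has variance at most $s^2$, then $\Gamma\le s/\sqrt2$. Next let $m_{ij}=\{\psi_i^\dagger,[H,\psi_j]\}$ and $\delta m=m-\langle m\rangle$. Using
\[
\langle\psi_i^\dagger\psi_j\rangle=\delta_{ij}\!\int\! A_if,\qquad
\langle m_{ii}\rangle=-\!\int\! A_i\omega,\qquad
\langle\psi_i^\dagger[H,\psi_i]\rangle=-\!\int\! A_i\omega f,
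\]
we find
\begin{align}
D&=SR+\sum_iG_i^2\Big[\int\! A_i\omega f-\int\! A_i\omega\int\! A_if\Big],\\
R&=\frac1S\re\sum_{ij}G_iG_j\,(\psi_i^\dagger\psi_j,\delta m_{ij})
=\frac1S\re\sum_{xy}(\xi_x^\dagger\xi_y,\delta m_{xy}).
\end{align}
The square bracket is the covariance of $\omega$ with the decreasing function $f$, and so cannot be positive. Moreover $\|\xi_x\|^2=S/2V$. Hence
\beq
\cF\le1+\beta(\Gamma+R),\qquad |R|\le U_1\equiv\frac1{2V}\sum_{xy}\|\delta m_{xy}\|_T .
\label{canonical}
\eeq
Quadratic terms of $H$ do not contribute to $\delta m$. For a free band $\Gamma=R=0$, and Eq.~(\ref{main}) is an equality.

Our first application is to a mean-field Landau liquid, $H=\sum_{k\sigma}\epsilon_kn_{k\sigma}+JM^2/2V$, with a bounded band and $J\ge0$. At $J=0$, $M/\sqrt V$ tends to a Gaussian variable of variance $T\chi_0$. The interaction reweights this distribution by $e^{-\beta JM^2/2V}$, so that $\chi\to\chi_0/(1+J\chi_0)$, while any two given modes keep their free occupation statistics as $V\to\infty$. With $\epsilon_j$ the free energy level of $\psi_j$,
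\beq
[H,\psi_j]=-\Big[\epsilon_j+\frac{J(2M+1)}{2V}\Big]\psi_j,\qquad
m_{ij}=-\Big[\epsilon_j+\frac{J(2M+1)}{2V}\Big]\delta_{ij}+\frac JV\psi_i^\dagger\psi_j .
\eeq
The first relation shows that $A_j$ has width $O(V^{-1/2})$, whence $\Gamma\to0$ and $\cN\to\chi_0$. The terms $i=j$ contribute $O(V^{-1/2})$ to $R$. For $i\ne j$, the operator $\psi_i^\dagger\psi_j$ has a single frequency, so that
\[
\|\psi_i^\dagger\psi_j\|_T^2=\big[\langle n_i(1-n_j)\rangle\langle n_j(1-n_i)\rangle\big]^{1/2}\to G_iG_j ,
\]
where $n_i=\psi_i^\dagger\psi_i$. This gives $\beta R\to J\chi_0$. Both $\cN/\chi$ and $1+\beta(\Gamma+R)$ therefore tend to the Landau factor $1+J\chi_0$, and our inequality reproduces exactly the correction omitted in Ref.~\cite{zcp}. Equation~(\ref{dc}) is then an equality as well, if $B_{ij}=B\delta_{ij}$ and $(B,B(t))\ge0$.

We turn next to the Hubbard model, with arbitrary hopping and filling and either sign of $U$. The interaction adds $-Un_{r,-\sigma}c_{r\sigma}$ to $[H,c_{r\sigma}]$. The first two moments of $A_k$ are then $\epsilon_k+Un$ and $\epsilon_k^2+2\epsilon_kUn+U^2n$, where $n$ is the density per spin. Thus $s^2=U^2n(1-n)$ and $\Gamma\le|U|/2\sqrt2$.

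The operators $\delta m_{xy}$ vanish unless $x$ and $y$ lie on the same site. The two diagonal ones are $\pm U\delta n_{r,-\sigma}$, with thermal norm at most $|U|/2$. The other two are $-Uc^\dagger_{r\up}c^\dagger_{r\dn}$ and its adjoint, with thermal norm at most $|U|/\sqrt2$ by Eq.~(\ref{norms}). So $U_1\le(1+\sqrt2)|U|/2$, and
\beq
\cF\le1+\Big(\frac12+\frac{3\sqrt2}{4}\Big)\frac{|U|}{T}\le1+1.6\,\frac{|U|}{T}.
\label{hubbard}
\eeq

The $t$--$J$ model needs a separate estimate, because projected electrons are not canonical. More generally, let the $\psi_x$ be on-site operators of odd fermion parity with $\|\psi_x\|\le1$. Let $H$ be a sum of even terms of bounded range, and let the norms of the terms touching any one site add up to at most $E$. We write $C$ for constants that depend only on the range and the lattice.

Consider $A=\sum_yw_{xy}o_y$, where the $o_y$ are odd operators supported near $y$. Odd operators with disjoint supports anticommute, so
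\[
\|A\|^2\le\|\{A,A^\dagger\}\|\le C\max_y\|o_y\|^2\sum_y|w_{xy}|^2 .
\]
It follows that $\xi_x$, $[H,\xi_x]$ and $[H,[H,\xi_x]]$ have norms at most $C\sqrt{S/V}$ times $1$, $E$ and $E^2$, respectively. Put $q_{xy}=\{\psi_x^\dagger,\psi_y\}$. Equation~(\ref{shift}) gives
\begin{align}
D&=\re\sum_{xy}\big[(\xi_x^\dagger\xi_y,m_{xy})-(\xi_x^\dagger[H,\xi_y],q_{xy})\big],\\
L(t)&\equiv\re\sum_{ij}\big(\{\phi_i^\dagger,\phi_j\},\{\phi_i^\dagger,\phi_j(t)\}\big)
=\re\sum_{xy}\big(q_{xy},\{\xi_x^\dagger,\xi_y(t)\}\big).
\end{align}
Each sum over $x,y$ has at most $CV$ nonzero terms, with $\|q_{xy}\|\le2$ and $\|m_{xy}\|\le CE$. Hence $|D|\le CES$ and $\Lambda(0)=L(0)\le CS$. Positivity of the norm gives $\Lambda(t)\ge2L(t)-L(0)$. Since $\Lambda$ is even,
\beq
\Lambda(0)-\Lambda(t)\le2L(0)-L(t)-L(-t)\le CS\min(1,E^2t^2).
\eeq
In the last step we bounded $\|2\xi_y-\xi_y(t)-\xi_y(-t)\|$ both by $4\|\xi_y\|$ and by $t^2\|[H,[H,\xi_y]]\|$. Using $|\sinh x|\ge|x|$ in Eq.~(\ref{general}), we arrive at
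\beq
\cF\le C\,(1+E/T).
\label{local}
\eeq

A comparison of these systems shows what the Knight shift does and does not determine. Suppose that $\chi$ falls as $e^{-\Delta/T}$, up to a power of $T$, in a plane obeying Eq.~(\ref{hubbard}) or (\ref{local}), and that $t_\perp$ stays bounded. The kernel in Eq.~(\ref{optical}) exceeds $e^{-\beta\omega_0/2}$ for $\omega<\omega_0$, so
\beq
\int_0^{\omega_0}\sigma_c(\omega)\,d\omega\le\frac{\pi e^2d}{a^2}\,t_\perp^2\,\cF\chi\,e^{\omega_0/2T}.
\label{gap}
\eeq
As $T\to0$ this vanishes for every $\omega_0<2\Delta$, even if the plane has gapless charge excitations and conducts well. If either $\tau_p$ or $\tau_b$ grows no faster than a power of $1/T$, Eq.~(\ref{model}) also shows that $\rho_c$ diverges with an activation energy of at least $\Delta$. For a soft gap, $\chi\propto T^\alpha$, and bounded $\tau_b$, it gives $\rho_c\ge{\rm const}\times T^{1-\alpha}$.

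The half-filled Hubbard model in the atomic limit marks the extent of these conclusions. There $G_i=1/[2\cosh(\beta U/4)]$ and $\chi=\beta/(1+e^{-\beta U/2})$, so that $\cN/\chi=1-\tanh(\beta U/4)$. For $U<0$ we have $\Delta=|U|/2$, and tunneling through a static barrier absorbs at $\omega=|U|$. The threshold $2\Delta$ therefore cannot be raised. For $U>0$ the ratio vanishes exponentially, so the identification $\cN=\chi$ behind Eq.~(\ref{zcp}) survives in general only as an inequality. Such Mott insulators are covered by taking $Q$ to be the electron number and $\psi=c$. The same proofs then give Eqs.~(\ref{main})--(\ref{optical}), (\ref{hubbard}) and (\ref{local}) with $\chi$ replaced by the charge susceptibility.

The factor $1/T$ is the main weakness of the result. In the cuprates $U/T$ is of order $10^2$ at room temperature, so Eq.~(\ref{hubbard}) constrains gaps and power laws but does not fix the magnitude of $\rho_c$. This factor cannot be removed from a bound that depends only on $\Gamma$ and $U_1$: a Landau liquid with $\epsilon_k=0$ has $\Gamma\to0$, $U_1\to J$ and $\cN/\chi\to1+J/2T$. We do not know whether it can be removed for short-range interactions. Pair tunneling, direct interactions between planes, and conduction through states that reside in the barrier lie outside our model.

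Impurity doping offers a test, since the bounds distinguish the barrier from the planes. Cobalt on the chain sites of ${\rm YBa_2Cu_3O_{6+x}}$, to the extent that it leaves the planes unchanged, alters only the $B_{ij}$. It may change $t_\perp$ and $\tau_b$ and destroy momentum conservation. By Eq.~(\ref{gap}), however, it cannot fill in a gap required by the Knight shift.

Zinc enters the planes. The derivation of Eq.~(\ref{local}) holds for any nonnegative, spin-symmetric weights in place of $G_i$, and does not use the translation invariance of $H$. For statistically homogeneous disorder, we take as weights the disorder averages $\bar G_i$. Each sample then obeys
\beq
\Big(\sum_i\bar G_i\|\psi_i\|_T^2\Big)^2\le C(1+\beta E)\,\Var M\sum_i\bar G_i^2 .
\eeq
Averaging, and using the convexity of the square, we recover Eqs.~(\ref{main}) and (\ref{local}) for $\bar G_i$ and $\bar\chi$. These are the quantities that enter Eq.~(\ref{kubo}) when the disorder is independent from layer to layer. We therefore predict that Zn cannot restore low-frequency $c$-axis weight as $T\to0$ without also destroying the activated behavior of the bulk spin susceptibility.

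In conclusion, the link between the Knight shift and $c$-axis transport proposed by ZCP follows, as a one-sided bound, from spin conservation and thermal equilibrium. The bound is attained by free electrons and by mean-field Landau liquids, and it holds for the Hubbard and $t$--$J$ models at any doping. Whatever mechanism opens a spin gap in such planes must also open a gap in single-electron conduction between them.

\begin{table}[h]
\caption{Bounds on the correlation factor in Eqs.~(\ref{main})--(\ref{optical}).}
\label{tab}
\begin{tabular}{|l||c|l|}
\hline
Plane & Upper bound on $\cF$ & Remark\\ \hline
Free band & $1$ & equality\\
Mean-field Landau liquid & $1+J\chi_0$ & equality, for $V\to\infty$\\
Any canonical electrons & $1+(\Gamma+U_1)/T$ & power of $T$ optimal\\
Hubbard model & $1+1.6|U|/T$ & any hopping and filling\\
$t$--$J$ or other finite-range model & $C(1+E/T)$ & disorder allowed\\ \hline
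\end{tabular}
\end{table}

\end{document}
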